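# Optimal matrix formulas for coverage under real Nakagami fading, and array-size laws for the exact antenna pattern

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu, Zhang, Haenggi and Letaief expressed the coverage probability under Nakagami-$M$ fading, for integer $M$, as the norm of a matrix exponential. We extend their theorem to every real $M>0$, with the optimal rate. For non-integer $M$, an explicit triangular matrix of order $K$ gives error $\exp(-\pi\sqrt{2MK}+O(\log K))$, uniformly over all networks, and no formula of order $K$ does better. We also remove the antenna-pattern approximations from their array-size results. For the exact pattern, coverage is monotone in the array size $N$ at every element spacing. We find the outage asymptotics for all path-loss exponents $\alpha$. In ad hoc networks the $1/N$ law holds exactly when $\alpha<4$.

## 1. Model and previous results

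As in [1], a receiver at the origin is served from distance $r_0$, and

$$
\mathrm{SINR}=\frac{Hr_0^{-\alpha}}{Y},\qquad
Y=\frac{\sigma^2}{N}+\sum_{x\in\Phi'}h_xG_N(X_x)|x|^{-\alpha},\qquad
G_N(u)=\frac{\sin^2\pi Nu}{N^2\sin^2\pi u}. \tag{1}
$$

Here $H$ is the signal fading, and the $h_x$ are copies of a variable $h\ge0$. Each $X_x$ is a copy of $X=\vartheta-\varphi$, where $\vartheta,\varphi$ are uniform on $[-d,d]$ and $d$ is the element spacing in wavelengths. All these variables are independent.

Given $r_0$, the interferers $\Phi'$ form a Poisson process of density $\lambda>0$ in a region $\mathcal D$. Fix $R<\infty$.

- In the **ad hoc** model, $r_0$ is fixed and $\mathcal D=\{|x|<R\}$.
- In the **cellular** model, $r_0$ has density $2\pi\lambda re^{-\pi\lambda r^2}$ and $\mathcal D=\{r_0<|x|<R\}$. The receiver is in outage if $r_0>R$.

The coverage probability is $p_c=\mathbb P(\mathrm{SINR}>\tau)$.

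Suppose that $H$ is gamma distributed with shape $M$ and mean 1. Condition on $r_0$, and put

$$
s=M\tau r_0^\alpha,\qquad \mathcal L(z)=e^{\eta(z)}=\mathbb Ee^{-zY},\qquad Q(y)=\Gamma(M,y)/\Gamma(M).
$$

The conditional coverage probability is $\mathbb EQ(sY)$. For a matrix $A$ with positive eigenvalues, the matrix functional calculus gives $\exp\eta(sA)=\mathbb Ee^{-sYA}$.

**Matrix formulas.** Theorem 1 of [1] says that, for integer $M$,

$$
\mathbb EQ(sY)=\|\exp\eta(sA)\|_1,\qquad A=I-J, \tag{2}
$$

where $J$ is the $M\times M$ lower shift. The matrix $\eta(sA)$ is their Toeplitz matrix $\mathbf C_M$.

This was extended to exponential-polynomial signal densities in [2]. Olson and Andrews [3] developed a general matrix Laplace transform and obtained a formula for all phase-type signal laws. Neither class contains a gamma law of non-integer shape. For that case there are inversion integrals [4] and approximations such as [5]. General uniform bounds for Erlang-type approximations appear in [6]. I know of no earlier determination of the optimal accuracy.

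**Array size.** In [1], monotonicity in $N$ and a $1/N$ outage law are obtained for lower bounds on coverage, with $G_N$ replaced by a sinc or cosine pattern. Deng and Haenggi [7] introduced a more accurate multi-cosine pattern. Bai and Heath [8] proved ordering results for sectored patterns. Outage formulas in terms of a general beam pattern appear in [9, 10].

## 2. New results

In Theorem 1 and Sections 3–4, the constants $c,C>0$ depend only on $M$.

**Theorem 1.** Let $M>0$ be a non-integer, and let $K$ be sufficiently large in terms of $M$.

**(a)** There are an explicit lower triangular $K\times K$ matrix $A$ with positive diagonal and a probability vector $\mathbf b$, depending only on $M$ and $K$, such that for every $s>0$ and every random variable $Y\ge0$,

$$
\Big|\,\mathbb EQ(sY)-\|\exp(\eta(sA))\,\mathbf b\|_1\Big|\le CK^{3/2}e^{-\pi\sqrt{2MK}}.
$$

If $M>1$, the approximating expression equals $\|\exp\eta(sA)\|_1$, as in (2).

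**(b)** For all $A\in\mathbb C^{K\times K}$ and $\mathbf u,\mathbf b\in\mathbb C^K$,

$$
\sup_{y\ge0}\big|Q(y)-\mathbf u^{T}e^{-yA}\mathbf b\big|\ge cK^{-1}e^{-\pi\sqrt{2MK}}.
$$

**(c)** Fix $s>0$, points $z_j$ with $\operatorname{Re}z_j>0$, and multiplicities $n_j$ with $\sum n_j\le K$. There are two laws of $Y$ with the same values $\mathcal L^{(k)}(sz_j)$, $0\le k<n_j$, whose coverage probabilities differ by at least $cK^{-1}e^{-\pi\sqrt{2MK}}$.

The bound in (a) is uniform, so it survives averaging over $r_0$. Part (b) bounds the worst-case error of every formula $\mathbf u^T\mathcal L(sA)\mathbf b$ within model (1), since one can let $\lambda\to0$ and vary the noise. Thus the least matrix order that guarantees accuracy $\varepsilon$ is

$$
(1+o(1))\,\frac{\log^2(1/\varepsilon)}{2\pi^2M}.
$$

Part (c) shows that, over all laws of $Y$, nonlinear use of the same data does not help.

**Theorem 2.** For every $d>0$, $N\ge1$ and $t$,

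$$
\mathbb P(G_{N+1}(X)>t)\le\mathbb P(G_N(X)>t).
$$

Consequently, the exact coverage probability is nondecreasing in $N$. This holds for arbitrary transmitter locations, path loss and fading, provided the $X_x$ are i.i.d. and independent of them.

For the next theorem, write $q_N=1-p_c$, $\delta=2/\alpha$ and $\operatorname{sinc}y=\sin(\pi y)/(\pi y)$. Set

$$
a=\operatorname{dist}(2d,\mathbb Z),\qquad \kappa=1+\frac{a(1-a)}{4d^2}.
$$

For $d\le1/2$, this gives $\kappa=1/(2d)$.

**Theorem 3.** Suppose that the distribution function $F$ of $H\ge 0$ is Lipschitz on $\mathbb R$, with right derivative $f_0$ at zero, and that $0<\mathbb E\sqrt h<\infty$. Define

$$
\mu(r_0)=f_0\tau r_0^\alpha\sigma^2+\kappa\lambda\int_{\mathcal D}\int_{\mathbb R}\mathbb EF\big(\tau h\,(r_0/|x|)^\alpha\operatorname{sinc}^2y\big)\,dy\,dx .
$$

**(a)** In the ad hoc model, as $N\to\infty$,

$$
q_N\sim
\begin{cases}
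\mu(r_0)/N,&0<\alpha<4,\\[3pt]
\Lambda\,\dfrac{4\kappa}{\pi^2}\,\dfrac{\log N}{N},&\alpha=4,\\[7pt]
\Lambda\Big(\displaystyle\int_0^1\sin^{2\delta}\pi y\,dy\Big)\,\mathbb E|\sin\pi X|^{-2\delta}\;N^{-4/\alpha},&\alpha>4,
\end{cases}
$$

where $\Lambda=\pi\lambda r_0^2\tau^\delta\,\mathbb Eh^\delta\,\mathbb EH^{-\delta}$.

**(b)** In the cellular model, for every $\alpha>0$,

$$
q_N-e^{-\pi\lambda R^2}\sim\frac1N\int_0^R\mu(r)\,2\pi\lambda re^{-\pi\lambda r^2}dr .
$$

The hypotheses cover Nakagami fading with any real $M\ge1$, as well as Rician and lognormal fading. Section 7 adds a bound valid for every $N$.

**Credit for methods.** The proof of Theorem 1 adapts tools from rational approximation: Newman's logarithmic averaging [11], Ganelius's node distribution [12], rational Gauss quadrature [13], and the classical finite-rank argument for Hankel forms. Root-exponential rates are familiar in that setting. The contribution here is the sharp exponent for coverage formulas, attained by a genuine phase-type law.

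## 3. Proof of Theorem 1(a)

Write $M=m+\beta$, where $m=\lfloor M\rfloor$ and $0<\beta<1$. Let

$$
\rho(dv)=\frac{\sin\pi\beta}{\pi}\,\frac{dv}{v(v-1)^\beta},\qquad v>1.
$$

Euler's beta integral gives

$$
\int\frac{v}{v+z}\,\rho(dv)=(1+z)^{-\beta}. \tag{3}
$$

So $\rho$ is a probability measure, and a gamma variable of shape $\beta$ is a mixture of exponentials, as is well known [14].

Let $S_v$ be the survival function of a sum of independent exponentials, $m$ of rate 1 and one of rate $v$. Then $Q=\int S_v\,\rho(dv)$. With hats denoting Laplace transforms,

$$
\widehat S_v(z)=\frac{1-(1+z)^{-m}}{z}+\frac{(1+z)^{-m}}{v+z}. \tag{4}
$$

### 3.1 Construction

Put $n=K-m$ and $D=2n-1$. Let $L$ be the largest integer satisfying

$$
L+M\big(\pi\sqrt{L/M}+1\big)+m\le D.
$$

Set

$$
T=\pi\sqrt{L/M},\qquad V=e^T,\qquad \ell=D-m-L\ge M(T+1).
$$

Since $L=2K-O(\sqrt K)$,

$$
T\asymp\sqrt K,\qquad V^{-M}\le Ce^{-\pi\sqrt{2MK}}. \tag{5}
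$$

For $1\le j\le L$, put $t_j=T-\pi\sqrt{j/M}$ and $a_j=e^{t_j}\in[1,V]$. Define

$$
B_0(z)=\Big(\frac{z-1}{z+1}\Big)^{\ell}\prod_{j=1}^L\frac{z-a_j}{z+a_j},\qquad
\Pi(v)=(v+1)^{m+\ell}\prod_{j=1}^L(v+a_j).
$$

The polynomial $\Pi$ has degree $D$, so the positive measure $\rho/\Pi$ has finite moments through order $2n-1$. Its $n$-point Gauss rule therefore exists, has distinct nodes $v_i>1$ and positive weights, and is exact through degree $D$.

Multiply the $i$th weight by $\Pi(v_i)$ and call the result $w_i$. The measure $\rho_n=\sum w_i\delta_{v_i}$ satisfies

$$
\int\frac P\Pi\,d\rho_n=\int\frac P\Pi\,d\rho\qquad\text{whenever }\deg P\le D. \tag{6}
$$

Taking $P=\Pi$ gives $\sum w_i=1$.

Define $A$ by the following nonzero entries:

- $A_{ii}=1$ for $1\le i\le m$, and $A_{i+1,i}=-1$ for $1\le i<m$;
- $A_{m+i,m+i}=v_i$ for $1\le i\le n$;
- $A_{m+i,m}=-w_i$ for $1\le i\le n$, if $m\ge1$.

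Take $\mathbf b=\mathbf e_1$ if $m\ge1$, and $\mathbf b=(w_i)$ if $m=0$.

The matrix $-A^T$ generates a killed Markov chain. Thus $e^{-yA}$ is nonnegative, and its $j$th column sum is the probability of surviving to time $y$ from state $j$. Hence

$$
\|\exp(\eta(sA))\mathbf b\|_1=\mathbb ES(sY),\qquad S:=\int S_v\,\rho_n(dv).
$$

If $m\ge1$, the lifetime from state 1 is stochastically the longest, because every $v_i>1$. The first column then attains the matrix norm.

It remains to bound $\|Q-S\|_\infty$.

### 3.2 A bound on the product

**Lemma 1.** For $1\le v\le V$, we have $|B_0(v)|\le CT(v/V)^M$.

*Proof.* Let

$$
k(t)=\log\coth(|t|/2)=2\sum_{j\ge 1\text{ odd}}\frac{e^{-j|t|}}j .
$$

The series shows that

$$
\int_{\mathbb R}k=\frac{\pi^2}2,\qquad k(t+u)\le e^{-u}k(t)\quad(t,u\ge0). \tag{7}
$$

For $0\le t\le T$,

$$
-\log|B_0(e^t)|=\ell k(t)+\sum_{j=1}^Lk(t-t_j).
$$

We compare this with the integral of $k(t-u)$ against $\psi(u)=2M\pi^{-2}(T-u)_+$. Since $k$ is even and $(T-u)_+\ge T-u$,

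$$
\int_{\mathbb R}k(t-u)\psi(u)\,du\ge M(T-t).
$$

By (7), the region $u<0$ contributes at most $2M\pi^{-2}(T+1)k(t)\le\ell k(t)$.

On $[0,T]$, replace $k$ by $\tilde k=\min(k,\log T)$. The inequality $k(u)\le\log(1+2/|u|)$ gives $\int(k-\tilde k)\le C/T$. As $\psi\le CT$ there, the replacement changes the integral by at most $C$.

The measure $\psi(u)\,du$ on $[0,T]$ has mass $L$. Moreover,

$$
\int_u^T\psi-\#\{j:t_j\ge u\}\in[0,1]\qquad(0\le u\le T),
$$

because the count is the integer part of the integral. The function $u\mapsto\tilde k(t-u)$ is unimodal, with values in $[0,\log T]$. Integration by parts therefore gives

$$
\int_0^T\tilde k(t-u)\psi(u)\,du\le\sum_{j=1}^L\tilde k(t-t_j)+\log T.
$$

Together these estimates yield $-\log|B_0(e^t)|\ge M(T-t)-\log T-C$. ∎

### 3.3 The error

Define the signed measure

$$
d\xi=B_0(v)(1+v)^{-m}\,d(\rho-\rho_n).
$$

We first bound its total variation. For $x\in[1,V]$, some $a_j$ lies in $[xe^{-\pi/\sqrt M},x]$. By (3) and (6), both $\rho$ and $\rho_n$ integrate $v/(v+a_j)$ to $(1+a_j)^{-\beta}$. This function is at least $1/2$ on $[x,\infty)$, so

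$$
(\rho+\rho_n)([x,\infty))\le Cx^{-\beta}.
$$

Integrating the tails gives $\int\min(v,V)^\beta\,d(\rho+\rho_n)\le CT$. Use Lemma 1 for $v\le V$, and $|B_0|\le1$ for $v>V$. This gives

$$
\|\xi\|\le CTV^{-M}\int\min(v,V)^\beta\,d(\rho+\rho_n)\le CT^2V^{-M}. \tag{8}
$$

Now fix a purely imaginary $z$. Since $B_0(z)B_0(-z)=1$, the bracket in

$$
\frac1{v+z}\left[1-B_0(z)B_0(v)\Big(\frac{1-z}{1+v}\Big)^m\right]
$$

vanishes at $v=-z$. The whole expression therefore has the form $P(v)/\Pi(v)$ with $\deg P<D$. By (6), its integral against $\rho-\rho_n$ is zero. Using (4), we obtain

$$
\widehat{Q-S}(z)=(-1)^mB(z)\int\frac{\xi(dv)}{v+z},\qquad
B(z):=B_0(z)\Big(\frac{z-1}{z+1}\Big)^m.
$$

The function $B$ is a product of $D$ factors $(z-b)/(z+b)$ with $b\in[1,V]$. Each has modulus one on the imaginary axis, so

$$
|B(i\omega)-1|\le\min(2,\,2DV/|\omega|).
$$

Write $B=1+(B-1)$ and apply Fourier inversion. For $y>0$,

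$$
(-1)^m(Q-S)(y)=\int\left[e^{-vy}+\frac1{2\pi}\int_{\mathbb R}\frac{B(i\omega)-1}{v+i\omega}e^{i\omega y}\,d\omega\right]\xi(dv).
$$

Since $|v+i\omega|\ge\max(1,|\omega|)$, the integrals converge absolutely. The bracket has modulus at most $1+\frac2\pi(2+\log(DV))\le CT$.

By (8), $\|Q-S\|_\infty\le CT^3V^{-M}$. Now (5) proves part (a). ∎

## 4. Proof of Theorem 1(b) and (c)

**Lemma 2.** Suppose $\operatorname{Re}z_j\ge0$ and $\sum n_j\le K$. There is a nonzero, real, exponentially decaying function $\chi$ on $[0,\infty)$ such that

$$
\int\chi=0,\qquad \int y^ke^{-z_jy}\chi(y)\,dy=0\quad(0\le k<n_j),
$$

and

$$
\Big|\int Q\chi\Big|\ge cK^{-1}e^{-\pi\sqrt{2MK}}\,\|\chi\|_1 .
$$

*Proof.* In this proof, set $K'=K+m+1$, $T=\pi\sqrt{2K'/M}$ and $V=2e^T$.

Form a list of at most $K'$ numbers $\zeta$. It contains each $z_j+1$ with multiplicity $n_j$, the number 2 with multiplicity $m$, and the number 1. Define a decaying exponential polynomial $g$ by

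$$
\hat g(z)=\frac{V}{V+z}\,B(z),\qquad B(z)=\prod_\zeta\frac{z-\zeta}{z+\bar\zeta}.
$$

Put

$$
\chi(y)=e^{-y}\int_0^yg(x)\overline{g(y-x)}\,dx .
$$

This function is real, and $\hat\chi(z)=\hat g(z+1)\,\overline{\hat g(\bar z+1)}$. The zeros of $\hat g$ give the required vanishing integrals. They also give $\int y^ke^{-y}\chi(y)\,dy=0$ for $k<m$.

*Lower bound on $|\int Q\chi|$.* Partial fractions in (4) give

$$
S_v(y)=e^{-y}P_v(y)+(1-v)^{-m}e^{-vy},\qquad \deg P_v<m,
$$

with $P_v=0$ if $m=0$. Hence $\int S_v\chi=(1-v)^{-m}|\hat g(v+1)|^2$, whose sign does not depend on $v>1$. Fubini's theorem applies because $0\le S_v\le1$, and gives

$$
\Big|\int Q\chi\Big|=\frac{\sin\pi\beta}\pi\int_1^\infty\frac{|\hat g(v+1)|^2}{v(v-1)^M}\,dv
\ge c\int_0^T|B(2e^t)|^2e^{-Mt}\,dt .
$$

Here we substituted $v+1=2e^t$ and used $V/(V+2e^t)\ge1/2$.

For $u>0$ and $\operatorname{Re}\zeta>0$,

$$
\Big|\frac{u-\zeta}{u+\bar\zeta}\Big|\ge\frac{\big|u-|\zeta|\big|}{u+|\zeta|}.
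$$

So (7) gives $\int_0^T\log|B(2e^t)|\,dt\ge-\pi^2K'/2$. By Jensen's inequality,

$$
\Big|\int Q\chi\Big|\ge cT\exp\Big(-\frac{\pi^2K'}T-\frac{MT}2\Big)=cTe^{-\pi\sqrt{2MK'}}. \tag{9}
$$

*Upper bound on $\|\chi\|_1$.* Plancherel's theorem gives

$$
\int_0^\infty|g|^2=\frac V2,\qquad
\int_0^\infty x|g(x)|^2dx=\frac1\pi\iint_{\operatorname{Re}z>0}|\hat g'|^2\le K'+1.
$$

The last inequality is the area formula: $\hat g$ maps the half-plane into the unit disc and takes each value at most $K'+1$ times. By Cauchy–Schwarz,

$$
\|\chi\|_1\le\Big(\int_0^\infty e^{-x}|g|\,dx\Big)^2
\le\int_0^\infty\Big(x+\frac1V\Big)|g|^2dx\int_0^\infty\frac{e^{-2x}}{x+1/V}\,dx\le CKT.
$$

Combine this with (9), using $\sqrt{K'}=\sqrt K+O(1)$. ∎

For part (b), let $r(y)=\mathbf u^Te^{-yA}\mathbf b$. We may assume that $r$ is bounded. By the Jordan form, $r(y)=\sum P_j(y)e^{-z_jy}$, with distinct $z_j$, nonzero polynomials $P_j$, and $\sum(\deg P_j+1)\le K$.

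Boundedness makes $\hat r$ analytic in the right half-plane, so every $\operatorname{Re}z_j\ge0$. Lemma 2 gives a function $\chi$ with $\int r\chi=0$. Then

$$
\Big|\int Q\chi\Big|\le\|Q-r\|_\infty\|\chi\|_1,
$$

which proves (b).

For part (c), give $sY$ the two probability densities $2\chi_+/\|\chi\|_1$ and $2\chi_-/\|\chi\|_1$. ∎

## 5. Proof of Theorem 2

The function $G_N$ is even and 1-periodic. The density of $X$ modulo 1 is

$$
p(x)=1-\frac{a^2}{4d^2}+\frac{(a-|x|)_+}{4d^2},\qquad |x|\le\tfrac12. \tag{10}
$$

Indeed, both laws have Fourier coefficients $\sin^2(2\pi kd)/(2\pi kd)^2$ for $k\ne0$. Note that $\max p=p(0)=\kappa$.

Since $a\le2d$, the density $p$ is a mixture of the uniform density and a triangular density of half-width $a\le1/2$. It suffices to treat these two laws separately, and to take $0<t<1$.

Let $f_N(y)=G_N(y/N)$. Since $\sin u/u$ decreases on $(0,\pi)$,

$$
f_{N+1}\le f_N\quad\text{on }[0,N/2]. \tag{11}
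$$

The set $\Omega=\{y\in[0,(N+1)/2]:f_{N+1}(y)>t\}$ has two properties.

1. If $y\in\Omega$, $0\le y'\le y$ and $y'\equiv\pm y\pmod 1$, then $y'\in\Omega$. The numerator of $f_{N+1}$ is unchanged, and its denominator does not increase.
2. $\Omega\cap[0,1]$ is an interval starting at 0. Indeed, $f_{N+1}$ has negative logarithmic derivative on $(0,1)$, because $u\cot u$ decreases on $(0,\pi)$.

**Uniform law.** The probability $\mathbb P(G_{N+1}>t)$ is the average, over $0\le j\le N$, of the fraction of $[j/2,(j+1)/2]$ occupied by $\Omega$. Property 1, applied to the reflection $y\mapsto j-y$, shows that these fractions are nonincreasing in $j$. Dropping the last one cannot decrease their average. By (11), the remaining average is at most $\mathbb P(G_N>t)$.

**Triangular law.** For $0<L\le(N+1)/2$, put

$$
\Psi(L)=\frac2{L^2}\int_{\Omega\cap[0,L]}(L-y)\,dy .
$$

Then $\mathbb P(G_{N+1}>t)=\Psi((N+1)a)$, and (11) gives $\mathbb P(G_N>t)\ge\Psi(Na)$. Also,

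$$
\Psi'(L)=-\frac2{L^3}\int_{\Omega\cap[0,L]}(L-2y)\,dy .
$$

It is enough to show that this last integral is nonnegative.

Group the points $y$ by their fractional part $u$, ignoring null sets. Let $u'$ be the fractional part of $L-u$. The map $u\mapsto u'$ is a measure-preserving involution of $(0,1)$.

Write $L=u+u'+k-1$, where $k\ge0$ is an integer. Each of the progressions $u,u+1,\dots$ and $u',u'+1,\dots$ has exactly $k$ points in $[0,L]$. By property 1, the points belonging to $\Omega$ form initial segments, of lengths $j,j'\le k$.

Assume $u<u'$, and put $\Delta=u'-u\in(0,1)$. The sum of $L-2y$ over the two segments is

$$
j(k-j+\Delta)+j'(k-j'-\Delta). \tag{12}
$$

If $k=0$ or $j'<k$, both terms are nonnegative.

Otherwise $j'=k\ge1$, and the second term is $-k\Delta$. In this case $u'\in\Omega$, so $u\in\Omega$ by property 2, and $1\le j\le k$. The first term is concave in $j$, so it is at least

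$$
\min(k-1+\Delta,\,k\Delta)=k\Delta .
$$

Thus (12) is always nonnegative. Integrating over the pairs $\{u,u'\}$ gives $\Psi'\le0$.

Finally, couple the gains independently at each interferer so that $G_{N+1}\le G_N$. The noise term also decreases, so the SINR cannot decrease. ∎

## 6. Proof of Theorem 3

In this section, constants may depend on all model parameters except $N$.

### 6.1 Reduction to one interferer

Condition on $r_0$. Put $Z_0=\tau r_0^\alpha\sigma^2/N$, and let $Z_1,Z_2,\dots$ list the values $\tau h_xG_N(X_x)(r_0/|x|)^\alpha$. The conditional outage probability is

$$
q_N(r_0)=\mathbb EF\Big(\sum_{i\ge0}Z_i\Big).
$$

For $u>0$, define

$$
\nu_N(u)=\mathbb E\#\{i\ge1:Z_i>u\}\le\pi\lambda R^2 .
$$

Since $F$ is bounded and Lipschitz, with $F(0)=0$,

$$
|F(x+y)-F(x)-F(y)|\le C\min(x,y,1)\qquad(x,y\ge0).
$$

The right side is subadditive in $x$. Induction gives

$$
\Big|F\Big(\sum Z_i\Big)-\sum F(Z_i)\Big|\le C\sum_{i<j}\min(Z_i,Z_j,1).
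$$

The first two factorial moment formulas for a Poisson process now yield

$$
\Big|q_N(r_0)-F(Z_0)-\int\nu_N\,dF\Big|\le C\int_0^{Z_0}\nu_N(u)\,du+C\int_0^1\nu_N(u)^2\,du. \tag{13}
$$

Suppose that, for some $\varepsilon_N\to0$ and $\gamma\in(0,1)$,

$$
\nu_N(u)\le C\varepsilon_Nu^{-\gamma},\qquad \nu_N(u)/\varepsilon_N\to\nu(u)\quad(u>0). \tag{14}
$$

The first error term in (13) is $O(\varepsilon_NZ_0^{1-\gamma})=o(\varepsilon_N)$. The second is at most $C\varepsilon_N\int_0^1\nu_N(u)u^{-\gamma}du$, which is $o(\varepsilon_N)$ by dominated convergence. Since $F$ has a bounded density, $\int u^{-\gamma}dF<\infty$. Therefore

$$
q_N(r_0)=\frac{f_0\tau r_0^\alpha\sigma^2+o(1)}N+\varepsilon_N\Big(\int\nu\,dF+o(1)\Big). \tag{15}
$$

### 6.2 Cellular networks, and ad hoc networks with $\alpha<4$

For $0<|x|\le1/2$, we have $G_N(x)\le(2Nx)^{-2}$. Also $G_N(y/N)\to\operatorname{sinc}^2y$, and the level sets of $\operatorname{sinc}^2$ are null. Using (10) and dominated convergence, we obtain for $t>0$

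$$
N\,\mathbb P(G_N>t)\le\frac\kappa{\sqrt t},\qquad
N\,\mathbb P(G_N>t)\to\kappa\,\big|\{y:\operatorname{sinc}^2y>t\}\big|. \tag{16}
$$

In particular,

$$
N\nu_N(u)\le\kappa\lambda\sqrt{\tau/u}\;\mathbb E\sqrt h\int_{\mathcal D}(r_0/|x|)^{\alpha/2}dx .
$$

In the ad hoc model, the integral is finite when $\alpha<4$. In the cellular model, it is at most $\pi R^2$ for every $\alpha$. By dominated convergence, (14) holds with $\varepsilon_N=1/N$, $\gamma=1/2$, and

$$
\nu(u)=\kappa\lambda\int_{\mathcal D}\int_{\mathbb R}\mathbb P\big(\tau h(r_0/|x|)^\alpha\operatorname{sinc}^2y>u\big)\,dy\,dx. \tag{17}
$$

Thus (15) gives $Nq_N(r_0)\to\mu(r_0)$. The limit is finite, and it is positive because $\mathbb P(h>0)>0$ in the ad hoc model, where $|x|$ can be arbitrarily small.

In the cellular model, the same estimates and (13) bound $Nq_N(r_0)$ uniformly for $r_0\le R$. We may therefore integrate over $r_0$, which proves (b). The coefficient in (b) is positive whenever $F(u)>0$ for all $u>0$, as in all the named fading models. If it vanishes, (b) is to be read as $q_N-e^{-\pi\lambda R^2}=o(1/N)$.

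### 6.3 Ad hoc networks with $\alpha\ge4$

Now $\delta\le1/2$. Take

$$
\varepsilon_N=\mathbb EG_N^\delta=N^{-2\delta}\int_{-1/2}^{1/2}|\sin\pi Nx|^{2\delta}\,\frac{p(x)}{|\sin\pi x|^{2\delta}}\,dx .
$$

If $\delta<1/2$, the weight $p(x)|\sin\pi x|^{-2\delta}$ is integrable. Approximating it in $L^1$ by step functions gives

$$
\varepsilon_N\sim N^{-2\delta}\Big(\int_0^1\sin^{2\delta}\pi y\,dy\Big)\mathbb E|\sin\pi X|^{-2\delta}.
$$

If $\delta=1/2$, then $p(x)/|\sin\pi x|=\kappa/(\pi|x|)+O(1)$. Hence

$$
N\varepsilon_N=\frac{2\kappa}\pi\int_0^{N/2}\frac{|\sin\pi y|}y\,dy+O(1)=\frac{4\kappa}{\pi^2}\log N+O(1).
$$

In both cases $N\varepsilon_N\to\infty$. Integration over the disc gives

$$
\nu_N(u)=\pi\lambda\,\mathbb E\min\big\{R^2,\;r_0^2(\tau hG_N/u)^\delta\big\}. \tag{18}
$$

For fixed $h,u>0$, the truncation at $R^2$ acts only when $G_N$ exceeds a fixed positive number. By (16), this has probability $O(1/N)=o(\varepsilon_N)$. Dominated convergence in $h$ therefore proves (14), with $\gamma=\delta$ and

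$$
\nu(u)=\pi\lambda r_0^2\tau^\delta\,\mathbb E[h^\delta]\,u^{-\delta}.
$$

Since $\int\nu\,dF=\Lambda$, equation (15) completes the proof. ∎

## 7. A bound for every array size

Proposition 1 of [1] is a lower bound on ad hoc coverage for the sinc pattern. That pattern lies below $G_N$, so pointwise comparison does not transfer the bound to the actual array. The bound nevertheless holds.

**Proposition 4.** Consider the ad hoc model with $2\le\alpha<4$, $\mathbb E\sqrt h<\infty$, and Nakagami signal fading with integer $M$. Put

$$
\eta_\infty(z)=-z\sigma^2-\kappa\lambda\int_{|x|<R}\int_{\mathbb R}\mathbb E\big[1-e^{-zh|x|^{-\alpha}\operatorname{sinc}^2y}\big]\,dy\,dx .
$$

For every $N$ and $d$, the exact pattern satisfies

$$
p_c\ge\big\|\exp\big(N^{-1}\eta_\infty(s(I-J))\big)\big\|_1 .
$$

*Proof.* Formula (18) holds for every $\alpha$. It has the form $\nu_N(u)=\mathbb E\phi_u(G_N)$. Since $\delta\le1$, the function $\phi_u$ is continuous and concave, with $\phi_u(0)=0$. It is therefore countably subadditive.

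The partial fraction expansion of $\csc^2$ gives

$$
G_N(x)=\sum_{k\in\mathbb Z}\operatorname{sinc}^2(N(x+k)).
$$

Using $p\le\kappa$, we obtain

$$
\nu_N(u)\le\frac\kappa N\int_{\mathbb R}\phi_u(\operatorname{sinc}^2y)\,dy=\frac{\nu(u)}N,
$$

with $\nu$ as in (17).

Construct Poisson processes with tail intensities $\nu_N$ and $\nu/N$ by applying their generalized inverses to the same unit-rate Poisson process. The sum of the first is then at most the sum of the second. Hence $Y$ is stochastically dominated by a variable with log-Laplace transform $\eta_\infty/N$. Apply (2) to that variable. ∎

For non-integer $M$, the same domination and Theorem 1(a) give the corresponding bound, up to the error stated there.

## 8. Remarks

1. **The angle distribution.** Lemma 1 of [1] replaces $X$ by a variable uniform on $[-d,d]$. This is valid at $d=1/2$, but not in general. At $d=1/4$, the true value of $\mathbb E[2G_2-1]$ is $4/\pi^2$, while the replacement gives $2/\pi$. Our results use the true law (10).

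2. **Concavity.** The claim in [1] that coverage is concave in $N$ fails if read literally. For Rayleigh fading with $\tau r_0^\alpha\sigma^2=6$, ad hoc coverage tends to $e^{-6/N}$ as $\lambda\to0$. Since $e^{-6}+e^{-2}>2e^{-3}$, concavity fails at $N=1,2,3$ for small $\lambda>0$.

3. **What remains open here.** The exponent in Theorem 1 is sharp, but the prefactors differ by $O(K^{5/2})$. Theorem 3 does not cover signal densities that are unbounded at zero, such as Nakagami fading with $M<1$.
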